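\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremMain}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\init}{\mathrm{in}}
\newcommand{\soc}{\mathrm{Soc}}
\newcommand{\Tor}{\mathrm{Tor}}

\title[Lefschetz properties and multichains]{On Yu's theorem on the Lefschetz properties for initial ideals of determinantal ideals: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\init(I_t)\subseteq R$ be the diagonal initial ideal of the ideal of $t$-minors of a generic $m\times n$ matrix. Yu proved that $R/\init(I_t)$ has the strong Lefschetz property if $t=\min\{m,n\}$, and that for smaller $t$ it fails the weak Lefschetz property once $mn$ reaches an explicit bound. We give a short proof, valid over every field, that uses no simplicial homology, no free resolutions and no computer. One monomial obstructs injectivity, and setting a few variables to zero exposes an obstruction to surjectivity. We also prove the weak Lefschetz property for $m=n=t+1$ over infinite fields. Together with three small cases computed by Yu, this shows that the bound is sharp in characteristic zero.
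\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The Lefschetz properties ask whether multiplication by a linear form in a graded algebra behaves as it does in the Hard Lefschetz Theorem. We use them in the following form. Let $B$ be a standard graded Cohen--Macaulay algebra over a field $K$. Then $B$ has the \emph{weak Lefschetz property (WLP)} if, for some linear system of parameters $\underline\theta$ and some linear form $L$, the quotient $A=B/(\underline\theta)$ is such that each map
\[
\times L\colon A_j\longrightarrow A_{j+1}
\]
is injective or surjective. It has the \emph{strong Lefschetz property (SLP)} if the same can be arranged for all the maps $\times L^s\colon A_j\to A_{j+s}$.

Both properties pass from an initial ideal to the ideal itself, by results of Wiebe \cite[Proposition 2.9]{Wi} and Murai \cite[Lemma 3.3]{Mu}. When the initial ideal is square-free, the Cohen--Macaulay property also passes in the opposite direction \cite{CV}, and Murai asked whether the Lefschetz properties do so too. Yu \cite{Yu} showed that they do not, by means of the following rings.

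Let $X=(X_{i,j})$ be a generic $m\times n$ matrix, let $R=K[X]$, and fix $2\le t\le\min\{m,n\}$. Write $I_t$ for the ideal of $t$-minors of $X$. Its initial ideal $\init(I_t)$ is always taken for a diagonal monomial order, that is, one that selects the main diagonal term of every minor.

\begin{theoremMain}[Yu \cite{Yu}]
For $t=\min\{m,n\}$, the ring $R/\init(I_t)$ has the SLP. For $t<\min\{m,n\}$, it fails the WLP in each of the following cases:
\begin{itemize}
\item[$i$)] $t=2$ and $mn\ge16$,
\item[$ii$)] $t=3$ and $mn\ge24$,
\item[$iii$)] $t\ge4$ and $mn\ge(t+1)(t+2)$.
\end{itemize}
\end{theoremMain}

Yu works in characteristic zero and shows that $\times L\colon A_{t-1}\to A_t$ does not have maximal rank. Non-injectivity is deduced from a lower bound on a graded Betti number, which is proved by Hochster's formula and an induction on the homology of certain simplicial complexes. Non-surjectivity is deduced from a monotonicity argument for a difference of binomial coefficients. That argument misses the case $(t,m,n)=(4,5,6)$, which is settled by computing a generic initial ideal in Macaulay2. The case of maximal minors is treated through linear resolutions and the theorem of Conca and Varbaro \cite{CV}. We know of no other proof.

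We keep Yu's choice of the map $A_{t-1}\to A_t$, and the plan of combining a socle element with a dimension count (see also \cite[Example 3.6]{HMNW} for the socle as an obstruction). Each of the two steps now takes a few lines, and $K$ is arbitrary.
\begin{itemize}
\item The monomial $X_{1,1}X_{2,2}\cdots X_{t-1,t-1}$ is a nonzero element of the kernel, for every $\underline\theta$ and every $L$ (Lemma~\ref{kernel}).
\item We count dimensions only after setting some variables to zero (Lemma~\ref{cokernel}). Few generators of $\init(I_t)$ survive, and two choices of the variables cover all of $i$)--$iii$), including $(4,5,6)$.
\end{itemize}

The indexing of the generators by multichains comes from the work of Ene, Herzog and Mohammadi \cite{EHM} and of Fl{\o}ystad, Greve and Herzog \cite{FGH} on letterplace ideals. The specialization that we use for maximal minors can also be found in \cite{FGH}. The Betti numbers of letterplace ideals, including those that measure the socle, were studied topologically by D'Al\`i, Fl{\o}ystad and Nematbakhsh \cite{DFN}. No theorem from these three papers or from \cite{Yu} enters our proof of the Main Theorem.

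Section~\ref{pre} fixes notation, Section~\ref{study} contains the two lemmas, and Section~\ref{lef} proves the Main Theorem as Proposition~\ref{maximal} and Theorem~\ref{failure}. We close with two complements that the proof does not need: Yu's Betti number bound, and the sharpness of $i$)--$iii$).

\section{Preliminaries}\label{pre}

\subsection{The initial ideal and multichains}
Put $J=\init(I_t)$ and
\[
h=(m-t+1)(n-t+1).
\]
We start from the same two classical facts as \cite{Yu}. Both hold over every field.
\begin{itemize}
\item The ideal $J$ is generated by the monomials $X_{i_1,j_1}\cdots X_{i_t,j_t}$ with $i_1<\dots<i_t$ and $j_1<\dots<j_t$ \cite[Corollary 3.4]{Na}.
\item The ring $R/J$ is Cohen--Macaulay of dimension $mn-h$ \cite[Theorems 3.4.6 and 4.4.5]{BCRV}.
\end{itemize}
The description of $J$ is invariant under transposition, so we assume $m\le n$ throughout.

Order the $h$-element set
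\[
P=\{1,\dots,m-t+1\}\times\{1,\dots,n-t+1\}
\]
componentwise, and let $o=(1,1)$ be its least element. A \emph{$t$-multichain} is a sequence $p_1\le\dots\le p_t$ in $P$. An \emph{order ideal} is a subset $D\subseteq P$ such that $p\le p'\in D$ implies $p\in D$. For $p=(i,j)\in P$ and $1\le k\le t$, set
\[
x_k(p)=X_{i+k-1,\,j+k-1}.
\]
Adding $k-1$ to the $k$-th term is a bijection from weakly increasing to strictly increasing sequences. Hence
\begin{equation}\label{gens}
J=\big(\,x_1(p_1)x_2(p_2)\cdots x_t(p_t)\ \big|\ p_1\le\dots\le p_t\text{ in }P\,\big).
\end{equation}

\subsection{Artinian reductions}
Given a linear system of parameters $\underline\theta$ of $R/J$, we write
\[
S=R/(\underline\theta),\qquad A=S/JS,
\]
and we denote elements of $R$ and their residue classes by the same symbols. Since $\underline\theta$ consists of $mn-h$ linearly independent linear forms, $S$ is a polynomial ring in $h$ variables. Since $J$ is generated in degree $t$, we have $A_j=S_j$ for $j<t$.

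\section{A study of the map $\times L\colon A_{t-1}\to A_t$}\label{study}

In this section $\underline\theta$ is any linear system of parameters of $R/J$, and $L$ is any linear form.

\begin{lemma}\label{kernel}
For each $1\le k\le t$, the elements $x_k(p)$, $p\in P$, form a basis of $S_1$. Consequently, $\times L\colon A_{t-1}\to A_t$ is not injective.
\end{lemma}

\begin{proof}
By \eqref{gens}, $J\subseteq(x_k(p)\mid p\in P)$. So the polynomial ring $S/(x_k(p)\mid p\in P)$ is a quotient of the Artinian ring $A$, and therefore equals $K$. Thus the $h$ elements $x_k(p)$ span the $h$-dimensional space $S_1$, and they form a basis.

In particular they are nonzero. As $S$ is a domain,
\[
u=x_1(o)\cdots x_{t-1}(o)=X_{1,1}\cdots X_{t-1,t-1}
\]
is nonzero in $S_{t-1}=A_{t-1}$. By \eqref{gens}, $u\,x_t(p)\in J$ for all $p\in P$. The $x_t(p)$ span $S_1$, so $uL=0$ in $A$.
\end{proof}

\begin{lemma}\label{cokernel}
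Let $D\subseteq P$ be an order ideal such that $Q=D\setminus\{o\}$ has $q\ge2$ elements, and let $c$ be the number of $t$-multichains in $Q$. Then
\[
\dim_K(A/LA)_t\ \ge\ \binom{q+t-2}{t}-c.
\]
\end{lemma}

\begin{proof}
Let $T$ be the quotient of $S$ by the $h-q+1$ linear forms
\[
L,\qquad x_1(o),\qquad x_t(p)\quad(p\in P\setminus D).
\]
It is a polynomial ring in at least $q-1$ variables, so $\dim_KT_t\ge\binom{q+t-2}{t}$. If a generator $x_1(p_1)\cdots x_t(p_t)$ in \eqref{gens} is nonzero in $T$, then $p_1\ne o$ and $p_t\in D$, so the whole multichain lies in $Q$. Hence $\dim_K(JT)_t\le c$. The claim follows because $T/JT$ is a quotient of $A/LA$.
\end{proof}

\section{Lefschetz properties for $R/\init(I_t)$}\label{lef}

\begin{proposition}\label{maximal}
If $t=\min\{m,n\}$, then $R/\init(I_t)$ has the SLP.
\end{proposition}

\begin{proof}
Here $P=\{1\}\times\{1,\dots,h\}$ is a chain, and the variables $x_k(1,j)=X_{k,j+k-1}$ are pairwise distinct. Define a surjection $R\to K[y_1,\dots,y_h]$ by sending each $x_k(1,j)$ to $y_j$ and all other variables to $0$. Its kernel is generated by $mn-h$ linear forms $\underline\theta$. By \eqref{gens}, the image of $J$ is $(y_1,\dots,y_h)^t$. So $\underline\theta$ is a system of parameters of the Cohen--Macaulay ring $R/J$, and
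\[
A=K[y_1,\dots,y_h]/(y_1,\dots,y_h)^t.
\]
The map $\times y_1^s\colon A_j\to A_{j+s}$ is injective if $j+s<t$, and its target is zero otherwise.
\end{proof}

\begin{theorem}\label{failure}
If $t<\min\{m,n\}$ and one of the conditions $i$)--$iii$) holds, then $R/\init(I_t)$ fails the WLP.
\end{theorem}

\begin{proof}
Fix any $\underline\theta$ and $L$. By Lemma~\ref{kernel}, it suffices to show that $(A/LA)_t\ne0$. We apply Lemma~\ref{cokernel} to one of the following two order ideals, drawn in matrix coordinates, with $\circ$ for $o$ and $\bullet$ for the elements of $Q$:
\[
\begin{matrix}
\circ&\bullet&\bullet\\
\bullet&\bullet&\\
\bullet&&
\end{matrix}
\hspace{6em}
\begin{matrix}
\circ&\bullet&\bullet&\cdots&\bullet\\
\bullet&\bullet&&&
\end{matrix}
\]

\noindent\textbf{Case 1: $m\ge t+2$.} Take $D=\{(i,j)\in P\mid i+j\le4\}$. Then $q=5$, and the only strict relations in $Q$ are the four in the zigzag
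\[
(1,3)>(1,2)<(2,2)>(2,1)<(3,1).
\]
There are five constant $t$-multichains, and each relation gives $t-1$ nonconstant ones. So $c=4t+1$, and since $t\ge2$,
\[
\dim_K(A/LA)_t\ \ge\ \binom{t+3}{3}-(4t+1)=\frac{t(t^2+6t-13)}{6}>0.
\]

\noindent\textbf{Case 2: $m=t+1$.} Let $D$ consist of the first row of $P$ together with $(2,1)$ and $(2,2)$, so that $q=n-t+2$. The first row of $Q$ is a chain with $n-t$ elements, and it contains $\binom{n-1}{t}$ $t$-multichains. There are exactly $2t$ others in $Q$: the constant ones at $(2,1)$ and at $(2,2)$, and $t-1$ for each of the relations $(1,2)<(2,2)$ and $(2,1)<(2,2)$. Therefore
\[
\dim_K(A/LA)_t\ \ge\ \binom nt-\binom{n-1}{t}-2t=\binom{n-1}{t-1}-2t.
\]
This is positive under each of the three conditions:
\begin{itemize}
\item[$i$)] if $t=2$, then $n\ge6$ and $\binom{n-1}{1}\ge5>4$;
\item[$ii$)] if $t=3$, then $n\ge6$ and $\binom{n-1}{2}\ge10>6$;
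\item[$iii$)] if $t\ge4$, then $n\ge t+2$ and $\binom{n-1}{t-1}\ge\binom{t+1}{2}>2t$.\qedhere
\end{itemize}
\end{proof}

This completes the proof of the Main Theorem.

\begin{example}
Let $(t,m,n)=(4,5,6)$, the case treated by computer in \cite[Remark 4.5]{Yu}. The ring $T=S/(L,X_{1,1},X_{5,6})$ has at least three variables, so $\dim_KT_4\ge15$. Only $13$ of the $75$ generators of $J$ avoid both $X_{1,1}$ and $X_{5,6}$. Hence $\dim_K(A/LA)_4\ge2$, and $2$ is the value that Yu's computation returns.
\end{example}

Our proof needs only one socle element. The same idea gives $t$ of them, and so recovers \cite[Theorem 1.2]{Yu}.

\begin{proposition}[Yu]\label{betti}
If $t<\max\{m,n\}$, then $\beta_{h,h+t-1}(R/\init(I_t))\ge t$.
\end{proposition}

\begin{proof}
Field extension does not change Betti numbers, so we may take $K$ infinite and $\underline\theta$ general. As $h\ge2$, no two variables of $R$ become proportional in $S$. Since $\underline\theta$ is a regular sequence on $R/J$, the Koszul complex gives
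\[
\Tor^R_h(R/J,K)\cong\Tor^S_h(A,K)\cong\soc(A)(-h).
\]
So we need $t$ linearly independent socle elements in $A_{t-1}=S_{t-1}$. Let $e$ be the greatest element of $P$, and set
\[
u_k=x_1(o)\cdots x_{k-1}(o)\,x_{k+1}(e)\cdots x_t(e)\qquad(1\le k\le t).
\]
Then $u_kx_k(p)\in J$ for all $p\in P$, so $u_k\in\soc(A)$ by Lemma~\ref{kernel}. Also $u_k\ne0$. Suppose that $u_k$ is a linear combination of $u_{k+1},\dots,u_t$ for some $k<t$. After cancelling $x_1(o)\cdots x_{k-1}(o)$, we find that $x_k(o)=X_{k,k}$ divides $x_{k+1}(e)\cdots x_t(e)$ in $S$. This contradicts unique factorization, because the latter variables lie in rows of $X$ of index greater than $k$.
\end{proof}

The factors of $u_k$, together with the variables $x_k(p)$ for $p\in P$, are indexed by the set $V_{k-1}(t,m,n)$ to which Hochster's formula is applied in \cite{Yu}. The $u_k$ are thus algebraic counterparts of Yu's homology classes.

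Finally we turn to sharpness. In \cite{Yu} the family $m=n=t+1$ is left open for general $t$, subject to a question on generic initial ideals \cite[Question 2]{Yu}. We do not answer that question, but the WLP can be proved directly.

\begin{proposition}\label{square}
If $K$ is infinite and $m=n=t+1$, then $R/\init(I_t)$ has the WLP.
\end{proposition}

\begin{proof}
Here $h=4$. For general $\underline\theta$ and $L$, the ring $T=S/(L)$ is a polynomial ring in three variables, and any three entries of $X$ form a basis of $T_1$. We claim that, for $1\le s\le t$ and every $(s+1)\times(s+1)$ submatrix $Y$ of $X$, the main diagonal terms of the $s$-minors of $Y$ span $T_s$.

This is clear for $s=1$. For $s>1$, apply induction to $Y$ without its first row and column, and to $Y$ without its last row and column. It shows that the span contains $Y_{1,1}T_{s-1}$ and $Y_{s+1,s+1}T_{s-1}$. The quotient $T/(Y_{1,1},Y_{s+1,s+1})$ is a polynomial ring in one variable, in which the diagonal term $Y_{1,2}Y_{2,3}\cdots Y_{s,s+1}$ is nonzero. This proves the claim.

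Taking $s=t$ gives $(A/LA)_j=0$ for $j\ge t$, so $\times L\colon A_{j-1}\to A_j$ is surjective for these $j$. For $j<t$ it is injective, because it is multiplication by a nonzero element of the domain $S$.
\end{proof}

\begin{remark}
Let $K$ have characteristic zero. The only triples $(t,m,n)$ with $2\le t<m\le n$ that are covered by neither Theorem~\ref{failure} nor Proposition~\ref{square} are $(2,3,4)$, $(2,3,5)$ and $(3,4,5)$. For these three, the WLP was verified with Macaulay2 in \cite[Section 4]{Yu}. Given those computations, for $t<\min\{m,n\}$ the ring $R/\init(I_t)$ fails the WLP if and only if one of $i$)--$iii$) holds.
\end{remark}

\end{document}
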